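\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hf}{H_{\mathrm{free}}}
\newcommand{\Er}{\mathscr E_{\mathrm{red}}}

\title{Relaxation of a Finite-Level Quantum System Coupled to a Wave Field, at Any Wave Speed and Any Coupling Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a finite-dimensional Liouville--von Neumann equation coupled to a wave equation in $\R^3$. For V-systems, Goudon proved that pure states of low energy relax exponentially to the ground state when the coupling is weak and the wave speed is large. We remove the condition on the wave speed and find the optimal exponent. At weak coupling, we show that every mixed state is asymptotic to a single free trajectory. For pure states, we classify the large time behavior at all couplings and all energies. The proofs rest on an $L^2$ estimate in time, which holds for every hermitian coupling matrix and always forces the potential to converge.
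\end{abstract}

{\small
\noindent{\bf Keywords.} Open quantum systems. Radiation damping. Memory kernels.

\noindent{\bf Math.~Subject Classification.} 35Q40, 35B40.}

\section{Introduction}

Consider a quantum system with $n+1$ levels, whose density matrix $\rho$ interacts with a real scalar field $\psi$ on $\R^3$. In units where $\hbar=1$, the equations are
\begin{equation}\label{Liouv}
i\dot\rho=[\Hf+\Phi V,\rho],\qquad \Phi(t)=\int_{\R^3}\sigma(x)\psi(t,x)\ud x,
\end{equation}
\begin{equation}\label{wave}
(\partial_t^2-c^2\Delta)\psi=-c^2\sigma\Tr(\rho V).
\end{equation}
Here $\Hf$ and $V$ are hermitian matrices, $\sigma$ is a form function and $c>0$ is the wave speed. The total energy $\mathcal E$ is constant. However, an oscillating dipole $\Tr(\rho V)$ sends waves to infinity, so one expects the quantum system to settle in a state which does not radiate. We ask which states are reached, and how fast.

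The model was studied by Goudon \cite{G}, mainly for \emph{generalized V-systems}. These couple the lowest level, whose energy we normalize to $0$, to each excited level:
\begin{equation}\label{Vsys}
\Hf=\begin{pmatrix}0&0\\0&\Omega\end{pmatrix},\qquad
V=\begin{pmatrix}0&v^\top\\ v&0\end{pmatrix},\qquad \Omega=\diag(\omega_1,\dots,\omega_n),
\end{equation}
with $0=\omega_0<\omega_1<\dots<\omega_n$ and $v_j\in\R\setminus\{0\}$. The strength of the coupling is
\[
\chi=2\kappa\,v^\top\Omega^{-1}v,\qquad \kappa=\int_{\R^3}\sigma\,(-\Delta)^{-1}\sigma\ud x .
\]
For $\chi<1$ and compactly supported wave data, \cite[Theorem~5.1]{G} makes three assertions. The coherences between the ground level and the excited levels tend to $0$. Pure states with $\mathcal E<\omega_1$ converge to the ground state. If $c$ is large enough, this convergence is exponential, with a rate of order $1/c$. The simulations in \cite[Section~6.3]{G} leave undecided whether exponential decay survives for small $c$. They also suggest that mixed states approach a free trajectory, and that new equilibria take over when $\chi>1$. We prove results on each of these three points.

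The two-level case is the subject of a companion work, which we know only from its summary in \cite{G}. The approach there and in \cite{G} comes from the study of a classical particle in a wave field \cite{KSK,BdB}; see also \cite{KKS}, and \cite{GMOR} for several particles. One bounds the radiated energy and applies Wiener's Tauberian theorem, which gives no rate. In \cite{G}, the rate is then obtained by expanding the memory term in powers of $1/c$. For classical particles, asymptotic stability under Wiener's condition is proved in \cite{KK}, and scattering for all finite energy data is proved in \cite{Ger} when the charge is small. Finite-dimensional analogues of our problem, with an instantaneous feedback in place of the field, arise in Lyapunov control \cite{WS}.

We also start from the radiated energy, but we replace the Tauberian theorem by an inequality. Radiation controls the low frequencies of $g=\frac{\mathrm d}{\mathrm dt}\Tr(\rho V)$. On each unit time interval, $g$ is close to a trigonometric sum with bounded frequencies, and this controls the high frequencies. Hence $g\in L^2(0,\infty)$, whatever $V$ and $c$ are. The same inequality on a half-line $(t,\infty)$ gives rates, by an argument of \L ojasiewicz type \cite{HJ}.

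Section~\ref{sec:prelim} sets up the energy balance. Section~\ref{sec:gen} treats arbitrary matrices $\Hf$ and $V$. Section~\ref{sec:V} contains the main results on V-systems, and Section~\ref{sec:rate} computes the optimal exponent. Section~\ref{sec:comm} discusses another class of couplings, the simulations of \cite{G} and the remaining questions. In short:
\begin{itemize}
\item For all hermitian $\Hf,V$ and all finite energy data, $\Phi(t)$ converges and the field scatters (Theorem~\ref{th:gen}).
\item For weakly coupled V-systems, the exponential estimate of \cite{G} holds for every $c>0$. Every mixed state is asymptotic to one free trajectory (Theorem~\ref{th:weak}).
\item For any $\chi$ and any energy, a pure state has one of four explicit behaviors. The ground state attracts at rate $O(t^{-1/2})$ when $\chi=1$. For $\chi>1$ it is replaced by two other equilibria, and periodic orbits appear beyond further thresholds (Theorem~\ref{th:pure}).
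\item For $\chi<1$, the optimal exponent is equivalent to an explicit multiple of $1/c$ as $c\to\infty$. It is smaller than any power of $c$ as $c\to0$ (Theorem~\ref{th:rate}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We denote by $e_0,\dots,e_n$ the canonical basis of $\mathbb C^{n+1}$, and we use the Hilbert--Schmidt norm for matrices. We set
\[
H(\phi)=\Hf+\phi V,\qquad y=\Tr(\rho V),\qquad g=\dot y=\Tr(\rho W),\qquad W=i[\Hf,V].
\]
The function $g$ is extended by $0$ for $t<0$.

\subsection{The memory kernel}

As in \cite{G}, the function $\sigma\in C_c^\infty(\R^3)$ is nonnegative, radial and supported in $\{|x|\le R_*\}$, and it satisfies Wiener's condition
\begin{equation}\label{Wiener}
\widehat\sigma(\xi)\ne0\quad\text{for all }\xi\in\R^3 .
\end{equation}
We also write $\widehat\sigma(r)$, $r\in\R$, for the even radial profile of $\widehat\sigma$. It is the Fourier transform of $\sigma^\#(s)=\int_{\R^2}\sigma(s,x')\ud x'$. Let $\Gamma=(-\Delta)^{-1}\sigma$, $\gamma=\widehat\sigma(0)^2/(4\pi)$ and
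\[
K(t)=\int_{\R^3}\cos(c|\xi|t)\frac{\widehat\sigma(\xi)^2}{|\xi|^2}\frac{\mathrm d\xi}{(2\pi)^3}
=\frac1{2\pi}(\sigma^\#*\sigma^\#)(ct).
\]
The function $K$ is smooth, even and supported in $\{|t|\le 2R_*/c\}$. Moreover
\[
0\le K\le K(0)=\kappa,\qquad \int_0^\infty K\ud t=\frac\gamma c,\qquad \widehat K(\nu)=\frac{\widehat\sigma(\nu/c)^2}{2\pi c}.
\]
The memory kernel of \cite{G} is $k_c=-K'$. Since $k_c(t)=ck_1(ct)$, its $L^1$ norm does not depend on $c$. For a real function $f\in L^2(\R)$ we set
\begin{equation}\label{defQ}
Q(f)=\frac12\iint K(t-s)f(t)f(s)\ud t\ud s=\frac1{8\pi^2c}\int_\R\widehat\sigma(\nu/c)^2|\widehat f(\nu)|^2\ud\nu\le\frac\gamma c\|f\|_{L^2}^2 .
\end{equation}

\subsection{Energy balance}

The initial data always consist of a density matrix $\rho(0)$ and real functions $(\Psi_0,\Psi_1)\in\dot H^1\times L^2$. We call them \emph{localized} if $\Psi_0,\Psi_1$ are supported in $\{|x|\le R_I\}$ for some $R_I\ge R_*$. Solving \eqref{wave} gives
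\begin{equation}\label{Volt}
\Phi(t)=\Phi_I(t)-\int_0^tk_c(t-s)y(s)\ud s,
\end{equation}
where $\Phi_I$ is the potential of the free wave with data $(\Psi_0,\Psi_1)$. The system \eqref{Liouv}, \eqref{Volt} has a unique local solution by the contraction principle. This solution is global because $\rho(t)$ stays unitarily equivalent to $\rho(0)$. The total and reduced energies are
\[
\mathcal E=\frac12\int_{\R^3}\Big(\frac{|\partial_t\psi|^2}{c^2}+|\nabla\psi|^2\Big)\ud x+\Tr(\rho H(\Phi)),\qquad
\Er(\rho)=\Tr(\rho\Hf)-\frac\kappa2\big(\Tr(\rho V)\big)^2 .
\]
With $D=\sqrt{-\Delta}$ and $a=D(\psi+y\Gamma)+i\partial_t\psi/c$, we have
\begin{equation}\label{Esplit}
\mathcal E=\tfrac12\|a\|_{L^2}^2+\Er(\rho).
\end{equation}

\begin{lemma}\label{lem:bal}
The energy $\mathcal E$ is constant. There is a function $F\in H^1(\R)$ such that, for $0\le s\le t$,
\begin{gather}
\Phi(t)+\kappa y(t)=F(t)+\int_0^tK(t-\tau)g(\tau)\ud\tau,\label{PhiK}\\
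Q(g\mathbf 1_{[s,t]})=\tfrac12\|e^{icDt}a(t)-e^{icDs}a(s)\|_{L^2}^2,\label{Qa}\\
\Er(\rho(t))+Q(g\mathbf 1_{[0,t]})+\int_0^tFg\ud\tau=\Er(\rho(0)).\label{bal}
\end{gather}
For localized data, $F(t)=\Phi_I(t)=0$ when $t\ge(R_*+R_I)/c$.
\end{lemma}

\noindent{\bf Proof.}
Let $b=D\Gamma\in L^2$. Equation \eqref{wave} reads $\partial_ta=-icDa+gb$, so that
\[
e^{icDt}a(t)=a(0)+\int_0^tg(\tau)e^{icD\tau}b\ud\tau .
\]
We have $\Re\langle b,a\rangle=\Phi+\kappa y$ and $\Re\langle b,e^{-icDt}b\rangle=K(t)$. This gives \eqref{PhiK} and \eqref{Qa}, with $F(t)=\Re\langle b,e^{-icDt}a(0)\rangle$. It also gives $\frac{\mathrm d}{\mathrm dt}\frac12\|a\|_{L^2}^2=(\Phi+\kappa y)g$. On the other hand, $\Tr(\dot\rho H(\Phi))=0$ implies $\frac{\mathrm d}{\mathrm dt}\Er(\rho)=-(\Phi+\kappa y)g$. Hence $\mathcal E$ is constant, and \eqref{bal} follows by inserting \eqref{PhiK} and integrating.

In polar coordinates,
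\[
F(t)=\Re\int_0^\infty e^{-icrt}\,\widehat\sigma(r)A(r)\ud r,\qquad A(r)=\frac r{(2\pi)^3}\int_{\mathbb S^2}\widehat a(0,r\theta)\ud\theta .
\]
Since $A\in L^2(0,\infty)$ and $\widehat\sigma$ decays rapidly, Plancherel's theorem gives $F\in H^1$. Finally $F=\Phi_I+y(0)K$, so the last assertion follows from Huygens' principle.
\QED

From now on we fix $c_0>0$ and $\mathcal E_0\in\R$, and we consider solutions with $c\ge c_0$ and $\mathcal E\le\mathcal E_0$. Every solution is covered by some such choice. A constant is called \emph{uniform} if it depends only on $\Hf,V,\sigma,c_0,\mathcal E_0$. By \eqref{Esplit} and \eqref{Qa}, the quantities $\|a(t)\|_{L^2}$, $|\Phi(t)|$ and $Q(g\mathbf 1_{[s,t]})$ have uniform bounds. So does $|g(t)|$.

\section{Arbitrary coupling matrices}\label{sec:gen}

In this section $\Hf$ and $V$ are any hermitian matrices. When the potential is frozen at the value $\phi$, a matrix $r$ produces the dipole
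\[
Y_{\phi,r}(s)=\Tr\big(e^{-isH(\phi)}re^{isH(\phi)}V\big),\qquad s\in\R .
\]

\subsection{Large time behavior}

\begin{theo}\label{th:gen}
For every $c>0$ and all finite energy data, $\dot y$ and $\dot\Phi$ belong to $L^2(0,\infty)$, and $\Phi(t)$ has a limit $\Phi^\infty$. Every limit point $r$ of $\rho(t)$ as $t\to\infty$ satisfies
\begin{equation}\label{dark}
Y_{\Phi^\infty,r}(s)=-\Phi^\infty/\kappa\quad\text{for all }s\in\R .
\end{equation}
Moreover, there is a free wave $\psi^+$ of finite energy such that $\psi-\frac{\Phi^\infty}\kappa\Gamma-\psi^+$ tends to $0$ in the energy norm.
\end{theo}

The proof compares all quantities with a local measure of the motion of the dipole. Set $L=1+2R_*/c_0$ and, for $t\ge0$,
\[
\eta(t)^2=\int_{t-L}^{t+L}g^2\ud\tau+\|F\|^2_{H^1(t,t+1)},\qquad Y_t=Y_{\Phi(t),\rho(t)} .
\]

\begin{lemma}\label{lem:freeze}
Let $d=(n+1)^2$. There is a uniform constant $C$ such that, for all $t\ge0$,
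\[
|\Phi(t)+\kappa y(t)|+\|\dot\Phi\|_{L^2(t,t+1)}+\|Y_t'\|_{C^d([0,1])}+\|g\|_{C^1([t,t+1])}\le C\eta(t).
\]
\end{lemma}

\noindent{\bf Proof.}
The first two terms are bounded by using \eqref{PhiK} and its derivative $\dot\Phi(t)=\dot F(t)-\int_0^tk_c(t-\tau)g(\tau)\ud\tau$. In particular $|\Phi(t+s)-\Phi(t)|\le C\eta(t)$ for $0\le s\le1$. For such $s$, Duhamel's formula gives
\[
\big\|\rho(t+s)-e^{-isH(\Phi(t))}\rho(t)e^{isH(\Phi(t))}\big\|\le C\eta(t).
\]
Since $g=\Tr(\rho W)$ and $\dot g=i\Tr(\rho[H(\Phi),W])$, we obtain
\begin{equation}\label{close}
\|g(t+\cdot)-Y_t'\|_{C^1([0,1])}\le C\eta(t).
\end{equation}
Therefore $\|Y_t'\|_{L^2(0,1)}\le C\eta(t)$.

Let $\mathcal P_\phi$ be the characteristic polynomial of the linear map $r\mapsto-i[H(\phi),r]$. It is monic of degree $d$, and its coefficients are continuous in $\phi$. By the Cayley--Hamilton theorem, $G=Y'_{\phi,r}$ solves $\mathcal P_\phi(\partial_s)G=0$. Let $\phi$ range over a compact interval, and let the Cauchy data of this equation range over the unit sphere of $\mathbb C^d$. On this compact set, $\|G\|_{C^d([0,1])}$ is bounded, while $\|G\|_{L^2(0,1)}$ is continuous and positive. By homogeneity, $\|G\|_{C^d([0,1])}\le C\|G\|_{L^2(0,1)}$. This bounds the third term, and \eqref{close} then bounds the fourth.
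\QED

\begin{proposition}\label{prop:key}
There is a uniform constant $C$ such that, for $0\le s\le t$,
\begin{equation}\label{key}
\int_s^tg^2\ud\tau\le C\Big(c\,Q(g\mathbf 1_{[s,t]})+\eta(s)^2+\eta(t)^2+\|F\|_{H^1(s,\infty)}^2\Big).
\end{equation}
Consequently $g$, $\eta$ and $\dot\Phi$ belong to $L^2(0,\infty)$, and $\eta(t)\to0$.
\end{proposition}

\noindent{\bf Proof.}
Let $f=g\mathbf 1_{[s,t]}$ and $A\ge1$. By \eqref{Wiener} and \eqref{defQ},
\[
\int_{|\nu|\le A}|\widehat f|^2\ud\nu\le\frac{8\pi^2c\,Q(f)}{\min_{|r|\le A/c_0}\widehat\sigma(r)^2}.
\]
For the high frequencies, we use the identity
\[
i\nu\widehat f(\nu)=g(s)e^{-i\nu s}-g(t)e^{-i\nu t}+\int_s^t\dot g(\tau)e^{-i\nu\tau}\ud\tau .
\]
Lemma~\ref{lem:freeze} gives $|g|+|\dot g|\le C\eta$. Hence, with $C$ independent of $A$,
\[
\int_{|\nu|>A}|\widehat f|^2\ud\nu\le C\big(\eta(s)^2+\eta(t)^2\big)+\frac C{A^2}\int_s^t\eta^2\ud\tau .
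\]
By Fubini's theorem,
\[
\int_s^t\eta^2\ud\tau\le2L\big(\|f\|_{L^2}^2+\eta(s)^2+\eta(t)^2\big)+\|F\|^2_{H^1(s,\infty)} .
\]
The two frequency ranges add up to $2\pi\|f\|_{L^2}^2$. Choosing $A$ with $2LC/A^2\le\pi$ proves \eqref{key}. For $s=0$, the right hand side of \eqref{key} is bounded in $t$, so $g\in L^2$. The other assertions follow from the definition of $\eta$ and Lemma~\ref{lem:freeze}.
\QED

We shall use two classical facts. First, if $(\nu_1,\dots,\nu_q)$ ranges over a compact set of real vectors with pairwise distinct entries, then
\begin{equation}\label{Gram}
\sum_l|A_l|\le C\Big\|\sum_lA_le^{-i\nu_ls}\Big\|_{L^2(0,1)},
\end{equation}
because the Gram matrix of the exponentials is continuous and positive definite. Second, Rellich's theorem \cite[Chapter~II, \S6]{Kato} provides a decomposition $H(\phi)=\sum_jE_j(\phi)P_j(\phi)$. The $E_j$ are distinct real analytic functions on $\R$. The $P_j$ are analytic, mutually orthogonal projections with sum $\mathbb I$. Differentiating $HP_j=E_jP_j$ gives
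\begin{equation}\label{pert}
P_jVP_j=E_j'P_j,\qquad P_j'=\sum_{k\ne j}\frac{P_kVP_j+P_jVP_k}{E_j-E_k},
\end{equation}
the second formula being valid away from the crossings. In particular $|E_j'|\le\|V\|$.

\medskip
\noindent{\bf Proof of Theorem~\ref{th:gen}.}
Suppose that $\liminf\Phi<\limsup\Phi$. Let $\mathcal B$ be the set of the functions $E_j-E_k$, $j\ne k$, where identical functions are counted once. By analyticity, we can choose a compact interval $J\subset(\liminf\Phi,\limsup\Phi)$ of positive length on which the numbers $\beta(\phi)$, $\beta\in\mathcal B$, are nonzero and pairwise distinct. With all projections evaluated at $\Phi(t)$, set
\[
p_j(t)=\Tr(\rho(t)P_j),\qquad A_\beta(t)=\sum_{E_j-E_k\equiv\beta}\Tr(P_j\rho(t)P_kV),\qquad
\Theta(t,\xi)=\sum_jp_j(t)E_j'(\xi).
\]
Then
\[
Y_t(s)=\Theta(t,\Phi(t))+\sum_{\beta\in\mathcal B}A_\beta(t)e^{-is\beta(\Phi(t))} .
\]

Consider a time $t$ with $\Phi(t)\in J$. Lemma~\ref{lem:freeze} and \eqref{Gram} give $|A_\beta(t)|\le C\eta(t)$. Since $Y_t(0)=y(t)$, it follows that
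\begin{equation}\label{Th1}
|\Phi(t)+\kappa\Theta(t,\Phi(t))|\le C\eta(t).
\end{equation}
Moreover $\dot p_j=\dot\Phi\Tr(\rho P_j')$. Hence \eqref{pert} gives, for $\xi\in J$,
\begin{equation}\label{Th2}
|\partial_t\Theta(t,\xi)|=\Big|\dot\Phi(t)\sum_{\beta\in\mathcal B}\frac{\beta'(\xi)}{\beta(\Phi(t))}A_\beta(t)\Big|\le C|\dot\Phi(t)|\eta(t).
\end{equation}
The right hand side is integrable on $(0,\infty)$.

The function $\Phi$ crosses $J$ infinitely often. So there are intervals $[s_m,t_m]$, with $s_m\to\infty$, which $\Phi$ maps onto $J$. Along a subsequence, $p_j(s_m)\to p_j^*$ for each $j$. Given $\xi\in J$, choose $\tau_m\in[s_m,t_m]$ with $\Phi(\tau_m)=\xi$. By \eqref{Th2}, $\Theta(\tau_m,\xi)-\Theta(s_m,\xi)\to0$. Then \eqref{Th1} yields
\[
\xi+\kappa\sum_jp_j^*E_j'(\xi)=0 .
\]
This identity extends from $J$ to $\R$ by analyticity. That is impossible, since the $E_j'$ are bounded. Thus $\Phi$ converges.

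Lemma~\ref{lem:freeze} now shows that $y\to-\Phi^\infty/\kappa$. It also shows that $Y'_{\Phi^\infty,r}$ vanishes on $[0,1]$, hence on $\R$, for each limit point $r$. This is \eqref{dark}. Finally, \eqref{Qa} and \eqref{defQ} show that $e^{icDt}a(t)$ has a limit $a^+$ in $L^2$. The free wave is defined by $D\psi^++i\partial_t\psi^+/c=e^{-icDt}a^+$.
\QED

\subsection{Rates of convergence}

Let the data be localized, and set $t_0=(R_*+R_I)/c_0$. By \eqref{bal}, $\Er(\rho(t))$ has a limit. We define
\[
\mathcal R(t)=\Er(\rho(t))-\lim_{s\to\infty}\Er(\rho(s)),\qquad N(t)=\int_{t-L}^\infty g^2\ud\tau .
\]
The function $N$ is nonincreasing. Since $F$ vanishes on $[t_0,\infty)$, we have for $t\ge t_0$
\begin{equation}\label{etaN}
\eta(t)^2=N(t)-N(t+2L),\qquad\int_t^\infty\eta^2\ud\tau\le2LN(t).
\end{equation}
In particular, if $N\le C\eta^2$ for large times, then $N$ and $\eta$ decay exponentially.

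\begin{lemma}\label{lem:tail}
For localized data and $t\ge t_0$, we have, with a uniform constant $C$,
\[
|\mathcal R(t)|\le\frac{2\gamma}cN(t),\qquad N(t)\le C\big(c\max(\mathcal R(t),0)+\eta(t)^2\big).
\]
\end{lemma}

\noindent{\bf Proof.}
By \eqref{bal},
\[
\mathcal R(t)=Q(g)-Q(g\mathbf 1_{[0,t]})=Q(g\mathbf 1_{[t,\infty)})+\iint_{s<t<s'}K(s'-s)g(s)g(s')\ud s\ud s' .
\]
Only $s,s'\in[t-L,t+L]$ contribute to the last integral. By Young's inequality, its modulus is at most $\frac\gamma c\eta(t)^2$. The first estimate now follows from \eqref{defQ}. The second follows from \eqref{key} on $[t,T]$, with $T\to\infty$.
\QED

\begin{proposition}\label{prop:Loj}
Let the data be localized. Assume that $H(\Phi^\infty)$ has simple eigenvalues, and that $\rho(t)$ tends to $\rho^\infty=\sum_jp_j^\infty P_j(\Phi^\infty)$. Let $\mathcal A=\{(j,k):p_j^\infty\ne p_k^\infty\}$. Assume that, at $\phi=\Phi^\infty$, the numbers $E_j-E_k$ with $(j,k)\in\mathcal A$ are pairwise distinct, and that $P_jVP_k\ne0$ for $(j,k)\in\mathcal A$. Set
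\[
f(\phi)=\frac{\phi^2}{2\kappa}+\sum_jp_j^\infty E_j(\phi).
\]
Then $f-f(\Phi^\infty)$ vanishes at $\Phi^\infty$ to a finite order $m\ge2$. The quantity $\|\rho(t)-\rho^\infty\|+|\Phi(t)-\Phi^\infty|$ decays exponentially if $m=2$, and it is $O(t^{-1/(m-2)})$ if $m>2$.
\end{proposition}

\noindent{\bf Proof.}
Throughout, $t$ is large and the constants may depend on the solution.

{\it Step 1: Distance to the instantaneous equilibrium.}
Let $\bar\rho=\sum_jp_j^\infty P_j(\Phi(t))$ and $\delta=\rho(t)-\bar\rho$, so that $\delta\to0$. The minimal polynomial $q$ of $\rho^\infty$ has simple roots, and $q(\bar\rho+\delta)=q(\bar\rho)=0$. For $(j,k)\notin\mathcal A$, we expand $P_jq(\bar\rho+\delta)P_k=0$ and find $q'(p_j^\infty)P_j\delta P_k=O(\|\delta\|^2)$. Thus
\begin{equation}\label{inactive}
\|P_j\delta P_k\|\le C\|\delta\|^2\quad\text{for }(j,k)\notin\mathcal A .
\end{equation}
It follows that, on $[0,1]$,
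\[
Y_t'(s)=-i\sum_{(j,k)\in\mathcal A}(E_j-E_k)\Tr(P_j\delta P_kV)e^{-is(E_j-E_k)}+O(\|\delta\|^2).
\]
The projections have rank one, so $|\Tr(P_j\delta P_kV)|=\|P_j\delta P_k\|\,\|P_kVP_j\|$. By \eqref{Gram} and Lemma~\ref{lem:freeze}, we get $\|\delta\|\le C\eta+C\|\delta\|^2$. Hence $\|\delta\|\le C\eta$.

{\it Step 2: Reduction to $f$.}
We have $y=\sum_jp_j^\infty E_j'(\Phi)+O(\|\delta\|)$ and
\[
\Er(\rho)=\Tr(\rho H(\Phi))+\frac{\Phi^2}{2\kappa}-\frac{(\Phi+\kappa y)^2}{2\kappa}.
\]
Using Lemma~\ref{lem:freeze}, and \eqref{inactive} with $j=k$, we obtain
\[
|f'(\Phi)|\le C\eta,\qquad\big|\mathcal R-\big(f(\Phi)-f(\Phi^\infty)\big)\big|\le C\eta^2 .
\]
So $f'(\Phi^\infty)=0$. The order $m$ is finite because $f$ is analytic and unbounded. Therefore
\[
|\Phi-\Phi^\infty|^{m-1}\le C\eta,\qquad|\mathcal R|\le C\eta^{m/(m-1)},\qquad|\Phi-\Phi^\infty|^m\le C(|\mathcal R|+\eta^2)\le CN .
\]
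In particular $\|\rho-\rho^\infty\|+|\Phi-\Phi^\infty|\le CN^{1/m}$.

{\it Step 3: Decay of $N$.}
Lemma~\ref{lem:tail} gives $N\le C\eta^{m/(m-1)}$. By \eqref{etaN}, this means
\[
N(t+2L)\le N(t)-C^{-1}N(t)^{1+\theta},\qquad\theta=1-2/m .
\]
If $m=2$, then $N$ decays exponentially. If $m>2$, convexity gives $N(t+2L)^{-\theta}\ge N(t)^{-\theta}+\theta/C$ as long as $N>0$. Hence $N=O(t^{-1/\theta})$, and $m\theta=m-2$.
\QED

\section{Generalized V-systems}\label{sec:V}

We now assume \eqref{Vsys} and write
\[
\rho=\begin{pmatrix}\rho_0&z^*\\z&B\end{pmatrix}.
\]
The vector $z\in\mathbb C^n$ collects the coherences between the ground level and the excited levels. We have $y=2\Re(v^\top z)$, and \eqref{Liouv} becomes
\begin{equation}\label{blocks}
i\dot\rho_0=\Phi(v^\top z-z^*v),\quad i\dot z=\Omega z+\Phi(\rho_0-B)v,\quad i\dot B=[\Omega,B]+\Phi(vz^*-zv^\top).
\end{equation}
Let $\lambda_0\ge\dots\ge\lambda_n$ be the eigenvalues of $\rho(0)$. Set $\rho_{\min}=\diag(\lambda_0,\dots,\lambda_n)$ and $\mathcal E_{\min}=\sum_j\lambda_j\omega_j$. The state is pure when $\lambda_0=1$. Our first statement contains \cite[Theorem~5.1]{G}. For three levels, its hypothesis appears in the study of energy minimizers in \cite[Section~3.1]{G}.

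\begin{theo}\label{th:weak}
Assume $(\lambda_0-\lambda_n)\chi<1$, which holds for all states if $\chi<1$. Let $c>0$.
\begin{enumerate}
\item[(i)] For all finite energy data, $\Phi$ and $z$ belong to $L^2(0,\infty)$ and tend to $0$. There is a density matrix $\rho^+=\diag(\rho_0^+,B^+)$, with the same spectrum as $\rho(0)$, such that
\begin{equation}\label{scat}
\rho(t)-e^{-it\Hf}\rho^+e^{it\Hf}\longrightarrow0 .
\end{equation}
\item[(ii)] If $\mathcal E<\mathcal E_{\min}+(\lambda_0-\lambda_1)\omega_1$, then $\rho_0^+=\lambda_0$. In particular, a pure state with $\mathcal E<\omega_1$ converges to $e_0e_0^*$.
\item[(iii)] For every $c_0>0$, $\mathcal E_0<\omega_1$ and $R_I$, there exist $C_*,\alpha_*>0$ such that
\[
\|\rho(t)-e_0e_0^*\|\le C_*e^{-\alpha_*t/c},\qquad t\ge0,
\]
for all $c\ge c_0$ and all pure data localized in $\{|x|\le R_I\}$ with $\mathcal E\le\mathcal E_0$.
\item[(iv)] If $\lambda_0>\lambda_1$, there is $\epsilon>0$ such that the convergences in (i) are exponential for all localized data with $\mathcal E\le\mathcal E_{\min}+\epsilon$. Here $\epsilon$ depends on the model, on $c$ and on the spectrum.
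\end{enumerate}
\end{theo}

To describe stronger couplings, we need some notation. Let
\[
h(\mu)=\mu\Big(\sum_{j=1}^n\frac{v_j^2}{\mu+\omega_j}\Big)^{-1},\qquad\mu\ge0 .
\]
Lemma~\ref{lem:spec} below shows that $h'$ increases strictly from $2\kappa/\chi$ to $+\infty$. If $\chi>1$, we define $\mu_*>0$ and $\phi_*>0$ by
\[
h'(\mu_*)=2\kappa,\qquad \phi_*^2=h(\mu_*).
\]
The function $\mu\mapsto\sum_j\omega_jv_j^2/(\omega_j^2-\mu^2)$ is positive on $(0,\omega_1)$ and negative on $(\omega_n,\infty)$. On each interval $(\omega_k,\omega_{k+1})$, $1\le k\le n-1$, it increases from $-\infty$ to $+\infty$, so it has one zero $\mu_k$ there. With $\mu_0=0$, we set
\[
\phi_k=\sqrt{h(\mu_k)},\qquad\chi_k=\frac{h'(\mu_k)}{h'(0)},\qquad\text{so that }1=\chi_0<\chi_1<\dots<\chi_{n-1}.
\]
The $\chi_k$ depend only on $\Omega$ and on the direction of $v$. We shall also see that the eigenvalues $E_0(\phi)<\dots<E_n(\phi)$ of $H(\phi)$ are always simple. We denote real unit eigenvectors by $u_j(\phi)$, and we set $f_0(\phi)=\phi^2/(2\kappa)+E_0(\phi)$.

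\begin{theo}\label{th:pure}
Let $\chi>0$ and $c>0$ be arbitrary. Every pure solution of finite energy satisfies exactly one of the following.
\begin{enumerate}
\item[(a)] $\Phi^\infty=0$ and $\rho(t)\to e_0e_0^*$.
\item[(b)] $\Phi^\infty=0$, $\mathcal E\ge\omega_1$, and \eqref{scat} holds with $\rho_0^+=0$.
\item[(c)] $\chi>1$, $\Phi^\infty=\pm\phi_*$ and $\rho(t)\to P_0(\Phi^\infty)$.
\item[(d)] For some $k\in\{1,\dots,n-1\}$, we have $\chi>\chi_k$ and $\Phi^\infty=\pm\phi_k$, and $\rho(t)$ approaches the circle
\[
\big\{uu^*:\ u=\sqrt{1-p}\,u_0(\Phi^\infty)+e^{i\theta}\sqrt p\,u_k(\Phi^\infty),\ \theta\in\R\big\}.
\]
Here $p\in(0,1)$ is the solution of \eqref{defp} below.
\end{enumerate}
When $\chi>\chi_k$, the circles in (d) are periodic orbits of the coupled system, with a static field.

For localized data, the convergence is exponential in (a) if $\chi\ne1$, and in (c) if $\chi\notin\{\chi_1,\dots,\chi_{n-1}\}$. In (a) with $\chi=1$, it is $O(t^{-1/2})$.

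Finally, let $\chi>1$, and let $k\ge0$ be the largest index with $\chi>\chi_k$. Then $e_0e_0^*$ is unstable. The minimal energy is $f_0(\phi_*)<f_0(\phi_k)$, and (c) holds whenever $\mathcal E<f_0(\phi_k)$.
\end{theo}

\subsection{The spectrum of the frozen Hamiltonian}

The bounds on $E_j'/\phi$ in the next lemma reformulate computations from \cite[Proposition~5.2]{G}.

\begin{lemma}\label{lem:spec}
The function $h'$ increases strictly from $2\kappa/\chi$ to $+\infty$. For $\phi\ne0$, we have
\[
E_0<0<\omega_1<E_1<\omega_2<\dots<\omega_n<E_n .
\]
With $\mu=-E_0(\phi)$,
\begin{equation}\label{E0}
\phi^2=h(\mu),\qquad-\frac{\kappa E_0'(\phi)}\phi=\frac{2\kappa}{h'(\mu)}<\chi,\qquad\frac{E_j'(\phi)}\phi>0\quad(j\ge1).
\end{equation}
For $k\ge1$ and $\phi\ne0$, the following are equivalent: $u_0^\top Vu_k=0$; $E_k=-E_0$; $k\le n-1$ and $|\phi|=\phi_k$.
\end{lemma}

\noindent{\bf Proof.}
Write $h=\mu/w$ with $w(\mu)=\sum_jv_j^2/(\mu+\omega_j)$. Then $h'(0)=1/w(0)=2\kappa/\chi$, and $h\sim\mu^2/|v|^2$ at infinity. The first claim follows from
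\[
h''=\frac{-2w'-\mu w''}{w^2}+\frac{2\mu w'^2}{w^3},\qquad-2w'-\mu w''=2\sum_j\frac{\omega_jv_j^2}{(\mu+\omega_j)^3}>0 .
\]

The function $E\mapsto E-\phi^2\sum_jv_j^2/(E-\omega_j)$ is positive at $0$. It increases from $-\infty$ to $+\infty$ on each of the $n+1$ intervals determined by its poles. Each zero $E$ is an eigenvalue of $H(\phi)$, with eigenvector $(1,\phi(E-\Omega)^{-1}v)$. This gives all the eigenvalues, their location, and the relation $\phi^2=h(\mu)$. Differentiating this relation gives the formula for $E_0'$.

Write $u_j=(a_j,\hat u_j)$ with $a_j\neq0$. The first row of the eigenvalue equation reads $\phi\,v^\top\hat u_j=E_ja_j$. Hence
\[
u_j^\top Vu_k=a_ja_k(E_j+E_k)/\phi .
\]
For $j=k$, this gives the sign of $E_j'/\phi$. For $j=0$, it gives the first equivalence. Finally, $\mu=\phi^2w(\mu)$ is itself an eigenvalue if and only if $\sum_jv_j^2/(\mu-\omega_j)=w(\mu)$. This means that $\mu=\mu_k$ for some $1\le k\le n-1$. The eigenvalue is then $E_k$, because $\mu_k\in(\omega_k,\omega_{k+1})$.
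\QED

\begin{lemma}\label{lem:obs}
Let $p_j(t)=\Tr(\rho(t)P_j(\Phi(t)))$. For any $\chi$, there is a uniform constant $C$ such that, for all $t\ge0$,
\[
\big(1-(p_0-\lambda_n)\chi\big)|\Phi|\le C\eta,\qquad|z|\le C(|\Phi|+\eta).
\]
\end{lemma}

\noindent{\bf Proof.}
The function $Y_t-\sum_jp_jE_j'(\Phi)$ is annihilated by $\prod_{j\ne k}(\partial_s+i(E_j-E_k))$. The spectrum of $H(\phi)$ is simple for every $\phi$, and $\Phi$ is uniformly bounded. So the coefficients of this operator are bounded, and its zeroth order coefficient stays away from $0$. Evaluating at $s=0$, we find $|y-\sum_jp_jE_j'(\Phi)|\le C\|Y_t'\|_{C^d([0,1])}$. By Lemma~\ref{lem:freeze},
\[
\Big|\Phi+\kappa\sum_jp_jE_j'(\Phi)\Big|\le C\eta .
\]
We have $\sum_jE_j'=\Tr V=0$ and $p_j\ge\lambda_n$. For $\Phi\ne0$, \eqref{E0} thus gives
\[
1+\kappa\sum_jp_j\frac{E_j'(\Phi)}\Phi=1+\kappa\sum_j(p_j-\lambda_n)\frac{E_j'(\Phi)}\Phi\ge1-(p_0-\lambda_n)\chi .
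\]
This proves the first estimate.

Next, $Y_{0,\rho(t)}(s)=2\Re(v^\top e^{-is\Omega}z(t))$, and its derivative differs from $Y_t'$ by $O(|\Phi(t)|)$ on $[0,1]$. The frequencies $\pm\omega_1,\dots,\pm\omega_n$ are distinct and $\omega_jv_j\ne0$. The second estimate follows from \eqref{Gram} and Lemma~\ref{lem:freeze}.
\QED

\subsection{Weak coupling}

\noindent{\bf Proof of Theorem~\ref{th:weak}.}
(i) Since $p_0\le\lambda_0$, Lemma~\ref{lem:obs} gives
\begin{equation}\label{Phiz}
|\Phi|+|z|\le C\eta .
\end{equation}
The constant is uniform once the spectrum is fixed. By Proposition~\ref{prop:key}, $\Phi$ and $z$ are square integrable and tend to $0$. By \eqref{blocks}, the derivatives of $\rho_0$ and of $e^{it\Omega}Be^{-it\Omega}$ are $O(|\Phi||z|)$, hence integrable. We call the limits of these two quantities $\rho_0^+$ and $B^+$. Then
\begin{equation}\label{scatrate}
\|\rho(t)-e^{-it\Hf}\rho^+e^{it\Hf}\|\le C\eta(t)+C\int_t^\infty\eta^2\ud\tau,
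\end{equation}
which proves (i). Using \eqref{Esplit}, we also get $\Tr(\rho^+\Hf)=\lim\Er(\rho(t))\le\mathcal E$.

(ii) By Schur's inequalities, any $l$ diagonal entries of a hermitian matrix add up to at least the sum of its $l$ smallest eigenvalues. Now $\rho_0^+=\lambda_i$ for some $i$, and $B^+$ carries the other eigenvalues. If $i\ge1$, summation by parts gives
\[
\mathcal E\ge\Tr(\Omega B^+)\ge\sum_{j=1}^i\lambda_{j-1}\omega_j+\sum_{j>i}\lambda_j\omega_j\ge\mathcal E_{\min}+(\lambda_0-\lambda_1)\omega_1 .
\]
This contradicts the assumption.

(iii) For a pure state, the hypothesis reads $\chi<1$. We have $zz^*=\rho_0B$, $|z|^2=\rho_0(1-\rho_0)$ and $\|\rho-e_0e_0^*\|^2=2(1-\rho_0)$. The Cauchy--Schwarz inequality gives $\frac\kappa2y^2\le\chi z^*\Omega z=\chi\rho_0\Tr(\Omega B)$. Hence
\begin{equation}\label{coerc}
\omega_1(1-\chi\rho_0)(1-\rho_0)\le\Er(\rho)\le\omega_n(1-\rho_0).
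\end{equation}
In particular $(1-\rho_0)^2\le\mathcal E_0/\omega_1<1$, so $\rho_0$ has a uniform positive lower bound. By (ii), $\mathcal R(t)=\Er(\rho(t))$. Thus \eqref{coerc} and \eqref{Phiz} give $\mathcal R\le\omega_n|z|^2/\rho_0\le C\eta^2$.

By Lemma~\ref{lem:tail}, there is a uniform constant $C_1$ such that $N(t)\le C_1c\,\eta(t)^2$ for $t\ge t_0$. Using \eqref{etaN} and the bound on $g$, we obtain
\[
N(t+2L)\le e^{-1/(C_1c)}N(t),\qquad N(t_0)\le Cc .
\]
Therefore, for $t\ge t_0$,
\[
\|\rho(t)-e_0e_0^*\|^2\le C\mathcal R(t)\le\frac CcN(t)\le C\exp\Big(-\frac{t-t_0-2L}{2LC_1c}\Big).
\]
For $t\le t_0$, the left hand side is at most $2$. Since $c\ge c_0$, the claim follows with $\alpha_*=1/(4LC_1)$.

(iv) Take $c_0=c$ and $\mathcal E_0=\mathcal E_{\min}+1$. Let $\Lambda=\diag(\lambda_0-\lambda_j)_{1\le j\le n}$, which is invertible, and let $M=\Omega\Lambda^{-1}$. From \eqref{blocks},
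\[
\frac{\mathrm d}{\mathrm dt}\big(\Tr(\Omega B)-z^*Mz\big)=2\Phi\Im\big(z^*M(\Lambda-\rho_0+B)v\big).
\]
By \eqref{Phiz}, the modulus of the right hand side is at most $C\|\rho-\rho_{\min}\|\eta^2$. We integrate over $(t,\infty)$, with $t\ge t_0$, and use \eqref{etaN}:
\[
\mathcal R(t)\le\Tr\big(\Omega(B(t)-B^+)\big)\le C\eta(t)^2+C\delta(t)N(t),\qquad\delta(t)=\sup_{s\ge t}\|\rho(s)-\rho_{\min}\| .
\]
Lemma~\ref{lem:tail} then yields $N\le C_2(\eta^2+\delta N)$, where $C_2$ depends only on the model, on $c$ and on the spectrum. By \eqref{scat}, $\delta(t)\to\|\rho^+-\rho_{\min}\|$.

Among the matrices with the given spectrum, $\rho_{\min}$ is the only minimizer of $\Tr(\rho\Hf)$. Indeed, equality in Schur's inequalities forces $\rho_{jj}=\lambda_j$, and the value of $\Tr\rho^2$ then forces the other entries to vanish. Since $\Tr(\rho^+\Hf)\le\mathcal E_{\min}+\epsilon$, compactness gives $C_2\|\rho^+-\rho_{\min}\|<1/2$ when $\epsilon$ is small. So $N\le2C_2\eta^2$ for large times, and $\eta$ decays exponentially. We conclude with \eqref{Phiz} and \eqref{scatrate}.
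\QED

\subsection{Pure states at arbitrary coupling}

\noindent{\bf Proof of Theorem~\ref{th:pure}.}
The limit $\Phi^\infty$ exists by Theorem~\ref{th:gen}.

{\it Step 1: The case $\Phi^\infty=0$.}
By Lemma~\ref{lem:obs}, $\rho_0(1-\rho_0)=|z|^2\to0$. Since $\rho_0$ is continuous, it tends to $1$ or to $0$. The first case is (a). In the second case $p_0(t)\to0$, so Lemma~\ref{lem:obs} gives \eqref{Phiz} for large times. The proof of \eqref{scatrate} applies, and $\mathcal E\ge\Tr(\Omega B^+)\ge\omega_1$. This is (b).

{\it Step 2: The case $\phi:=\Phi^\infty\ne0$.}
Let $uu^*$ be a limit point, with $u=\sum_jb_ju_j(\phi)$. Then \eqref{dark} reads
\begin{equation}\label{darkpure}
\sum_{j,l}b_j\overline{b_l}\,(u_l^\top Vu_j)\,e^{-is(E_j-E_l)}=-\phi/\kappa,\qquad s\in\R .
\end{equation}
The constant term gives $1+\kappa\sum_j|b_j|^2E_j'(\phi)/\phi=0$. By \eqref{E0}, $b_0\ne0$. Let $k$ be the largest index with $b_k\ne0$. If $k=0$, then $h'(-E_0)=2\kappa$. In that case $\chi>1$, $|\phi|=\phi_*$ and $uu^*=P_0(\phi)$.

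Suppose $k\ge1$. Among the pairs $(j,l)$ with $b_jb_l\ne0$, only $(k,0)$ has the frequency $E_k-E_0$. Hence $u_0^\top Vu_k=0$. By Lemma~\ref{lem:spec}, $E_k=-E_0$ and $|\phi|=\phi_k$.

Suppose in addition that $b_j\ne0$ for some $0<j<k$. The frequency $E_j-E_0$ exceeds $E_k$, so it exceeds every difference between two of $E_1,\dots,E_k$. It therefore comes from the pair $(j,0)$ alone. As before, this forces $E_j=-E_0=E_k$, which is false.

Thus $u=b_0u_0+b_ku_k$. The constant term of \eqref{darkpure} shows that $p=|b_k|^2$ solves
\begin{equation}\label{defp}
1-(1-p)\frac\chi{\chi_k}+p\,\frac{\kappa E_k'(\phi_k)}{\phi_k}=0 .
\end{equation}
The left hand side is affine and increasing in $p$, and it is positive at $p=1$. So there is a root in $(0,1)$ if and only if $\chi>\chi_k$, and this root is unique. In that case $\phi_k<\phi_*$. The value of $|\phi|$ thus determines $k$, which is therefore the same for all limit points. We obtain (c) or (d).

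Conversely, if $\chi>\chi_k$, each $u$ as in (d) satisfies \eqref{darkpure}. Then $\rho(t)=e^{-itH(\phi)}uu^*e^{itH(\phi)}$ and $\psi=\phi\Gamma/\kappa$ solve \eqref{Liouv}--\eqref{wave}. The period is $\pi/\mu_k$.

{\it Step 3: Rates.}
In cases (a) and (c), we apply Proposition~\ref{prop:Loj} with $p_0^\infty=1$ and $f=f_0$. The set $\mathcal A$ consists of the pairs $(0,j)$ and $(j,0)$, $j\ge1$, whose frequencies are distinct. The condition $P_0VP_j\ne0$ holds at $\phi=0$ because $v_j\ne0$. By Lemma~\ref{lem:spec}, it holds at $\pm\phi_*$ unless $\chi$ is one of the $\chi_k$. By \eqref{E0},
\begin{equation}\label{f0}
f_0'(\phi)=\phi\Big(\frac1\kappa-\frac2{h'(\mu)}\Big),\qquad\mu=h^{-1}(\phi^2).
\end{equation}
Hence $f_0''(0)=(1-\chi)/\kappa$. Since $h''>0$, we also have $f_0''(\pm\phi_*)>0$. If $\chi=1$, the bracket in \eqref{f0} is equivalent to a positive multiple of $\phi^2$ near $0$, so $m=4$. This gives all the stated rates.

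{\it Step 4: Low energies when $\chi>1$.}
We have $\Phi^2\le\kappa\|\nabla\psi\|_{L^2}^2$ and $\Tr(\rho H(\Phi))\ge E_0(\Phi)$. Hence $\mathcal E\ge f_0(\Phi(t))$ for all $t$, and $\mathcal E\ge f_0(\Phi^\infty)$. The data $(P_0(\phi),\phi\Gamma/\kappa,0)$ have energy exactly $f_0(\phi)$. By \eqref{f0}, the even function $f_0$ decreases strictly on $[0,\phi_*]$ and increases afterwards. So the minimal energy is $f_0(\phi_*)$, and $\mathcal E<f_0(\phi_k)$ excludes (a), (b) and (d). For small $\phi\ne0$, the above data have negative energy and are arbitrarily close to $(e_0e_0^*,0,0)$. They lead to (c) or (d), which proves instability.
\QED

\section{The optimal decay rate}\label{sec:rate}

We keep \eqref{Vsys} and assume $\chi<1$. Denoting Laplace transforms by a tilde, we set
\[
S(\zeta)=2\sum_{j=1}^n\frac{\omega_jv_j^2}{\zeta^2+\omega_j^2},\qquad
\mathcal D_c(\zeta)=\big(1-\widetilde k_c(\zeta)S(\zeta)\big)\prod_{j=1}^n(\zeta^2+\omega_j^2).
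\]
The function $\mathcal D_c$ is entire. Let
\[
\alpha(c)=-\sup\{\Re\zeta:\ \mathcal D_c(\zeta)=0\}.
\]
Since $\kappa S(0)=\chi<1$, the equation $\kappa S(i\nu)=1$ has one root $\nu_j$ in each interval $(\omega_{j-1},\omega_j)$, $1\le j\le n$.

\begin{theo}\label{th:rate}
Assume $\chi<1$. Then $0<\alpha(c)<\infty$ for every $c>0$, and the following hold.
\begin{enumerate}
\item[(i)] If a pure solution with localized data converges to $e_0e_0^*$, then $\|\rho(t)-e_0e_0^*\|=O(e^{-\alpha t})$ for every $\alpha<\alpha(c)$.
\item[(ii)] There are pure data with zero field, arbitrarily close to $e_0e_0^*$, for which this estimate fails for every $\alpha>\alpha(c)$.
\item[(iii)] We have
\begin{equation}\label{limit}
\lim_{c\to\infty}c\,\alpha(c)=\frac\gamma{4\kappa^2}\min_{1\le j\le n}\Big(\sum_{l=1}^n\frac{\omega_lv_l^2}{(\omega_l^2-\nu_j^2)^2}\Big)^{-1}.
\end{equation}
\item[(iv)] As $c\to0$, $\alpha(c)=O(c^m)$ for every $m$.
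\end{enumerate}
\end{theo}

By (ii) and (iv), the constant $\alpha_*$ in Theorem~\ref{th:weak}(iii) cannot be independent of $c_0$. For three levels, a first order expansion of the eigenvalues of the truncated system, closely related to \eqref{limit}, is given in \cite[Section~3.3]{G}. The use of \eqref{Wiener} to exclude imaginary zeros is classical; see for instance \cite{KK}.

\medskip
\noindent{\bf Proof.}
{\it Step 1: Location of the zeros.}
In any half-plane $\Re\zeta\ge-A$, the function $\widetilde k_c$ is bounded and $S$ tends to $0$ at infinity. So $\mathcal D_c$ has finitely many zeros there. It is of exponential type, and $\mathcal D_c(\zeta)\sim\zeta^{2n}$ as $\zeta\to+\infty$. It is therefore not of the form $e^{p\zeta+q}$, and Hadamard's theorem shows that it has a zero. Thus $\alpha(c)$ is finite and attained.

For $\Re\zeta>0$ and $\nu\in\R$, we have
\begin{equation}\label{Imk}
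\widetilde k_c(\zeta)=\int_{\R^3}\frac{c^2\widehat\sigma(\xi)^2}{\zeta^2+c^2|\xi|^2}\frac{\mathrm d\xi}{(2\pi)^3},\qquad
\Im\widetilde k_c(i\nu)=-\frac\nu2\widehat K(\nu)=-\frac{\nu\,\widehat\sigma(\nu/c)^2}{4\pi c}.
\end{equation}
We check that $\mathcal D_c$ does not vanish when $\Re\zeta\ge0$.
\begin{itemize}
\item If $\zeta\ge0$ is real, then $0<\widetilde k_cS\le\chi<1$.
\item If $\Re\zeta>0$ and $\zeta\notin\R$, the imaginary parts of $\widetilde k_c$ and $S$ have the same strict sign. So $\widetilde k_cS\ne1$.
\item If $\zeta=i\nu$ with $\nu\ne0,\pm\omega_j$, then $S$ is real and $\widetilde k_c$ is not. So $\widetilde k_cS\ne1$.
\item Finally, $\mathcal D_c(\pm i\omega_j)=-2\omega_jv_j^2\,\widetilde k_c(\pm i\omega_j)\prod_{l\ne j}(\omega_l^2-\omega_j^2)\ne0$.
\end{itemize}
Hence $\alpha(c)>0$.

{\it Step 2: Upper bound.}
Write $z=q+ip$ and $Z=(q,p)$, extended by $0$ for $t<0$. By \eqref{Volt} and \eqref{blocks},
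\[
\dot Z=\begin{pmatrix}\Omega p\\-\Omega q+2vv^\top\int_0^tk_c(t-s)q(s)\ud s\end{pmatrix}+U(t),\qquad
|U|\le C|\Phi_I|+C|\Phi|(1-\rho_0).
\]
The linear part is an autonomous equation with finite delay. Its characteristic matrix is
\[
\mathcal M(\zeta)=\begin{pmatrix}\zeta&-\Omega\\\Omega-2\widetilde k_c(\zeta)vv^\top&\zeta\end{pmatrix},\qquad\det\mathcal M=\mathcal D_c .
\]
We use a standard property of such equations \cite[Chapters~6 and~7]{HVL}: if all the zeros of $\det\mathcal M$ have real part less than $-\alpha$, then the fundamental matrix satisfies $\|X(t)\|\le Ce^{-\alpha t}$. Moreover
\begin{equation}\label{Duh}
Z(t)=X(t)Z(0)+\int_0^tX(t-s)U(s)\ud s .
\end{equation}

When $\rho_0\ge1/2$, we have $|z|^2\le1-\rho_0\le2|z|^2$. By Theorem~\ref{th:pure}, $Z=O(e^{-\beta t})$ for some $\beta>0$. Then $\Phi=O(e^{-\beta t})$ by \eqref{Volt}, and $U=O(e^{-3\beta t})$. By \eqref{Duh}, $Z=O(e^{-\alpha t})$ for all $\alpha<\min(3\beta,\alpha(c))$. Finitely many iterations prove (i).

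{\it Step 3: Lower bound.}
Let $\zeta_0$ be a zero with $\Re\zeta_0=-\alpha(c)$, and let $\ell\ne0$ satisfy $\ell^\top\mathcal M(\zeta_0)=0$. Choose a unit vector $w\in\mathbb C^n$ with $\ell^\top(\Re w,\Im w)\ne0$. We start from zero field and $\rho(0)=uu^*$, where $u=(\sqrt{1-\epsilon^2},\epsilon w)$. Then $|\ell^\top Z(0)|\ge\epsilon/C$ for small $\epsilon$.

The energy is at most $\omega_n\epsilon^2$, so \eqref{coerc} gives $1-\rho_0\le C\epsilon^2$ for all times. Hence
\[
|U(t)|\le C\epsilon^2\sup_{t-2R_*/c\le s\le t}|Z(s)| .
\]
By \eqref{Duh}, the quantity $m(T)=\sup_{t\le T}e^{\alpha(c)t/2}|Z(t)|$ satisfies $m(T)\le C\epsilon+C\epsilon^2m(T)$. For small $\epsilon$, we deduce
\[
|Z(t)|\le C\epsilon e^{-\alpha(c)t/2},\qquad\text{and then}\qquad|U(t)|\le C\epsilon^3e^{-3\alpha(c)t/2}.
\]
Suppose that $Z=O(e^{-\alpha t})$ with $\alpha>\alpha(c)$. We may then take Laplace transforms at $\zeta_0$, which gives $\mathcal M(\zeta_0)\widetilde Z(\zeta_0)=Z(0)+\widetilde U(\zeta_0)$. Hence $|\ell^\top Z(0)|\le C\epsilon^3$. This is false for small $\epsilon$, and (ii) follows.

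{\it Step 4: Large $c$.}
We have $\widetilde k_c(\zeta)=\widetilde k_1(\zeta/c)$ and $\widetilde k_1(\zeta)=\kappa-\gamma\zeta+O(\zeta^2)$. So $\mathcal D_c(\zeta)$ is analytic in $(\zeta,1/c)$. At $1/c=0$, it is a polynomial of degree $2n$ with the simple roots $\pm i\nu_j$. As in Step~1, the zeros in $\Re\zeta\ge-1$ stay in a fixed disc for $c\ge1$. For large $c$, Hurwitz's theorem shows that they are exactly the $2n$ branches issued from $\pm i\nu_j$. Differentiating $\widetilde k_1(\zeta/c)S(\zeta)=1$ with respect to $1/c$, we find
\[
\zeta=\pm i\nu_j+\frac{\gamma}{c\kappa^2}\,\frac{\pm i\nu_j}{S'(\pm i\nu_j)}+O(c^{-2}).
\]
Since $S'(\zeta)=-4\zeta\sum_l\omega_lv_l^2/(\zeta^2+\omega_l^2)^2$, this proves \eqref{limit}.

{\it Step 5: Small $c$.}
Since $k_1(0)=0$, two integrations by parts give $|\widetilde k_1(\zeta)|\le C|\zeta|^{-2}$ for $\Re\zeta\ge-1$. So $\widetilde k_c=O(c^2)$ on the disc $|\zeta-i\omega_1|\le c$. By Cauchy's estimate, $\widetilde k_c'=O(c)$ on the concentric disc of radius $c/2$. Near $i\omega_1$, the function $1/S$ is analytic, and it is real on the imaginary axis. It vanishes at $i\omega_1$, with derivative $i/v_1^2$.

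Let $G=1/S-\widetilde k_c$. For $|\nu-\omega_1|\le c$, we have $\Re G(i\nu)=-(\nu-\omega_1)/v_1^2+O(c^2)$. So $\Re G(i\nu_c)=0$ for some $\nu_c=\omega_1+O(c^2)$. By \eqref{Imk},
\[
\delta_c:=|G(i\nu_c)|=\frac{\nu_c\,\widehat\sigma(\nu_c/c)^2}{4\pi c}=O(c^m)\quad\text{for every }m .
\]
The map $\zeta\mapsto\zeta+iv_1^2G(\zeta)$ has derivative $O(c)$ on the disc $|\zeta-i\nu_c|\le2v_1^2\delta_c$. For small $c$, it is a contraction of this disc into itself. Its fixed point is a zero of $G$, hence of $\mathcal D_c$. Therefore $\alpha(c)\le2v_1^2\delta_c$.
\QED

\section{Comments}\label{sec:comm}

\subsection{Complete decoherence beyond the V-structure}

In a V-system, the matrix $B^+$ need not be diagonal, so a mixed state can keep some coherences. This no longer happens when all pairs of levels are weakly coupled and the transition frequencies are distinct. The structural conditions below are those of the ``ideal'' systems of Lyapunov control \cite{WS}.

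\begin{coro}
Let $\Hf=\diag(\omega_0,\dots,\omega_n)$, where the differences $\omega_j-\omega_k$, $j\ne k$, are nonzero and pairwise distinct. Let $V=sV_1$, where $V_1$ is hermitian, has zero diagonal and has no other zero entry. There is $s_0>0$ such that, for $0<s\le s_0$, all $c>0$ and all finite energy data, $\rho(t)$ converges to a diagonal matrix. For localized data, the convergence is exponential.
\end{coro}

\noindent{\bf Proof.}
By \eqref{dark}, $\Phi^\infty$ lies in the interval $I=\{|\phi|\le\kappa s\|V_1\|\}$. On $I$, we have $H(\phi)=\Hf+O(s^2)$. For small $s$, the differences $E_j-E_k$, $j\ne k$, are therefore nonzero and distinct on $I$, and $P_jVP_k\ne0$. By \eqref{dark}, every limit point commutes with $H(\Phi^\infty)$. Only finitely many such matrices have the prescribed spectrum, and the set of limit points is connected. So $\rho(t)$ converges.

The function $f$ of Proposition~\ref{prop:Loj} satisfies $f'(\Phi^\infty)=0$ by \eqref{dark}. It also satisfies $f'(0)=0$, and $f''=1/\kappa+O(s^2)>0$ on $I$. Thus $\Phi^\infty=0$ and $m=2$.
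\QED

\subsection{Comparison with published simulations}

The computations in \cite[Section~6.3]{G} use $(\omega_1,\omega_2)=(1,1.65)$, $v=(0.45,0.36)$, $\kappa\simeq0.89067$ and $\gamma\simeq1.03635$. Their form function is only $C^2$, so the comparison is indicative.

With these values, $\nu_1^2\simeq0.5621$ and $\nu_2^2\simeq2.4188$, and the limit \eqref{limit} is about $0.1350$. The rates fitted in \cite{G}, multiplied by $c$, are $0.1360$, $0.1357$ and $0.1354$ for $c=3,4,6$. The very slow evolution reported at $c=0.35$ is consistent with Theorem~\ref{th:rate}(iv).

The radiating mixed states tested there have spectrum $\{0.775,0.225,0\}$ and energy $0.59625$. This is below the threshold of Theorem~\ref{th:weak}(ii), which equals $0.225+0.55$. The theorem thus predicts the observed limit $\rho_0\to0.775$.

\subsection{Remaining questions}

We have proved no rate for mixed states outside Theorem~\ref{th:weak}(iv), nor in cases (b) and (d) of Theorem~\ref{th:pure}, nor in case (c) when $\chi$ is one of the $\chi_k$. At $\chi=1$, we have only an upper bound. We do not know whether the periodic orbits in (d) attract open sets of data. For strongly coupled mixed states, Theorem~\ref{th:gen} gives the convergence of the potential, but we have not classified the limit sets of $\rho$.

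\end{document}
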